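\documentclass[11pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[K\"othe duality without regularity]{Abstract Lorentz spaces and K\"othe duality without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a fully symmetric Banach space $E$ and a decreasing weight $w$, Kami\'nska and Raynaud described the K\"othe dual of the Lorentz space $\Lambda_{E,w}$ by optimization over a Marcinkiewicz type class $M_{E',w}$. They showed that the dual is this class itself when $w$ is regular. We extend the isometric formulas to all symmetric Banach spaces and all weights, and give an explicit equivalent norm which remains valid for quasi-normed $E$. We then determine all pairs $(E,w)$ for which $(\Lambda_{E,w})'=M_{E',w}$. For a decreasing weight on $(0,\infty)$ this happens if and only if $M_{E',w}$ is normable, and if and only if the operator $Sx(t)=\sup_{u\ge t}x^*(uw(u))$ maps $E''$ into $\Lambda_{E'',w}$. For Orlicz spaces, regularity of the weight is necessary exactly when the $\Delta_2$ condition holds. In general the answer cannot be read from the fundamental function of $E$.
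\end{abstract}

\maketitle

Let $w$ be a weight on $I=(0,a)$, $0<a\le\infty$, with primitive $W$. Let $E$ be a symmetric space on $(0,W(a))$ and $E_w$ its copy on the measure space $(I,w\,dm)$. Kami\'nska and Raynaud \cite{KR} introduced the abstract Lorentz space and a companion class,
\[
\Lambda_{E,w}=\{f: f^*\in E_w\},\qquad M_{E,w}=\{f: f^*/w\in E_w\}.
\]
Their main theorem assumes that $w$ is positive and decreasing and that $E$ is a fully symmetric Banach space. It states that
\begin{equation}\label{eq:KR}
\begin{aligned}
\|f\|_{(\Lambda_{E,w})'}&=\inf\{\|g\|_{M_{E',w}}: f\prec g\}\\
&=\inf\{\|f\|_{M_{E',v}}: v\prec w,\ v>0,\ v\downarrow\}=\|f^0\|_{M_{E',w}},
\end{aligned}
\end{equation}
where $f^0$ is Halperin's level function \cite{Ha}. If $w$ is {\it regular}, that is $W(t)\le Ctw(t)$ on $I$, then no optimization is needed and \cite[Corollary 5.2]{KR}
\begin{equation}\label{eq:dual}
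(\Lambda_{E,w})'=M_{E',w}.
\end{equation}
We have two aims: to remove the hypotheses on $E$ and $w$ in (\ref{eq:KR}), and to find the exact range of validity of (\ref{eq:dual}).

The second question has a long history. For Lorentz sequence spaces regularity is necessary and sufficient \cite{Al,AM}. For Orlicz-Lorentz spaces it is sufficient, and it is necessary under a $\Delta_2$ or an index condition on the Orlicz function \cite{HKM,KR14}. Sufficient conditions for general symmetrizations are given in \cite{KLM}. We know of no earlier criterion for general $E$, or even for all Orlicz spaces.

In section \ref{sec:duality} we prove a version of (\ref{eq:KR}), with attained infima, for every symmetric Banach space and every weight, which may oscillate and may vanish on intervals. The part concerning level functions is essentially due to Sinnamon \cite{Si}. As a by-product, the two infima in (\ref{eq:KR}) are shown to agree for spaces without the Fatou property and for the modulars of all Orlicz functions. We also show that the level intervals, which depend on $f$, may be replaced by a fixed partition of $I$ at the cost of a factor $2$. In this form the duality extends to all symmetric quasi-normed spaces.

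In section \ref{sec:means} we characterize (\ref{eq:dual}) for an arbitrary positive weight by the boundedness of a maximal operator. Our main result, proved in section \ref{sec:decreasing}, reduces this operator to a change of variable when $w$ is decreasing. If $a=\infty$ and $E$ has the Fatou property, it reads
\begin{equation}\label{eq:main}
(\Lambda_{E,w})'=M_{E',w}\iff x^*\circ L\in E_w\ \text{ for all }x\in E,\quad\text{where } L(t)=\inf_{u\ge t}uw(u).
\end{equation}
These conditions are also equivalent to the normability of $M_{E',w}$, and the best constant in (\ref{eq:dual}) is determined up to an absolute factor. The Fatou property is no restriction, since neither side of (\ref{eq:dual}) changes when $E$ is replaced by $E''$. For $a<\infty$ there is one more condition at the right endpoint. The smallest fully symmetric space containing $M_{E',w}$ was identified in \cite{KR}. Here we identify the largest one contained in it, when $a=\infty$ and $L>0$.

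The criterion (\ref{eq:main}) lies between regularity and the scalar condition $\phi_E(W(t))\le C\phi_E(tw(t))$, where $\phi_E$ is the fundamental function. In section \ref{sec:fundamental} we show that both extremes occur for spaces with equivalent fundamental functions. This uses the coding idea of Maurey and Rosenthal \cite{MR}. Finally, in section \ref{sec:Orlicz} we prove that the $\Delta_2$ hypothesis of \cite{HKM} is optimal, and we work out the exponential Orlicz space.

\section{Preliminaries}

The words increasing and decreasing are used in the wide sense, and integrals are taken with respect to the Lebesgue measure $m$ unless stated otherwise. We write $d_f$ for the distribution function of $f$ and $f^*$ for its right-continuous decreasing rearrangement. For functions named $f,h$ and for non-negative functions named $v,w$ we put
\[
F(t)=\int_0^tf^*,\quad H(t)=\int_0^th^*,\quad V(t)=\int_0^tv,\quad W(t)=\int_0^tw.
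\]
Thus $f\prec h$ means $F\le H$. A {\it weight} is any measurable $w\ge0$ on $I$ such that $0<W(t)<\infty$ for all $t\in I$. We set $b=W(a)$, $J=(0,b)$ and $d\omega=w\,dm$. Every norm or gauge is given the value $\infty$ outside its domain.

A {\it Banach function space} is an ideal of $L^0$ with full support and a complete monotone norm. A {\it symmetric space} $E$ is a non-zero ideal of $L^0(J)$ with a monotone quasi-norm which depends only on the decreasing rearrangement. It is a {\it symmetric Banach space} if this is a complete norm, and it is {\it fully symmetric} if moreover $x\prec y$ implies $\|x\|_E\le\|y\|_E$. The fundamental function is $\phi_E(s)=\|\chi_{(0,s)}\|_E$. For $\lambda\ge1$ let $D_\lambda x(s)=x(s/\lambda)$, $s\in J$. The number
\[
\delta_E=\sup\{\|D_2x^*\|_E:\|x\|_E\le1\}
\]
is finite, because $D_2x^*$ is equimeasurable with a sum of two functions whose rearrangements do not exceed $x^*$. In a symmetric Banach space $\|D_\lambda\|\le\lambda$ \cite[Ch.~II, \S4]{KPS}.

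Let $v\ge0$ and $V(a)\le b$. We denote by $z^{*,v}$ the decreasing rearrangement of $z\in L^0(I)$ for the measure $v\,dm$, extended by zero to $J$, and we put
\[
\|z\|_{E_v}=\|z^{*,v}\|_E,\qquad \|f\|_{\Lambda_{E,v}}=\|f^*\|_{E_v},\qquad \|f\|_{M_{E,v}}=\|f^*/v\|_{E_v}.
\]
In the last formula $0/0=0$, and the value is $\infty$ unless $v>0$ a.e.\ on $\{f^*>0\}$. We write $E'_v$ for $(E')_v$. The map $V$ carries $v\,dm$ to the Lebesgue measure on $(0,V(a))$. Hence, for non-negative decreasing functions $x$ on $J$ and $g$ on $I$,
\begin{gather}
(x\circ V)^{*,v}=x\chi_{(0,V(a))}\quad\text{a.e.},\label{eq:push}\\
g(t)\le g^{*,v}(s)\quad\text{whenever }0<s<V(t).\label{eq:point}
\end{gather}

The K\"othe dual of a set $Y\subset L^0$ with a gauge is defined by $\|f\|_{Y'}=\sup\{\int|fg|:\|g\|_Y\le1\}$. We use two classical facts.

\begin{fact}\label{fact:classical}\hfill
\begin{itemize}
\item[(i)] \cite[Ch.~2]{BS} If $\|g\|_Y$ depends only on $g^*$, then $\|f\|_{Y'}=\sup\{\int f^*g^*:\|g\|_Y\le1\}$. By Hardy's lemma this functional is monotone for $\prec$.
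\item[(ii)] \cite[Ch.~15]{Z} If $Y$ is an ideal with full support and a monotone norm, then $\|f\|_{Y''}=\inf\{\lim\|f_n\|_Y:0\le f_n\uparrow|f|\}$. In particular $Y''=Y$ isometrically if $Y$ has the Fatou property.
\end{itemize}
\end{fact}

It follows that a symmetric Banach space with the Fatou property is fully symmetric. If $E$ is a symmetric Banach space and $w>0$, the substitution $s=W(t)$ shows that $E_w$ is a Banach function space, which has the Fatou property if $E$ has, and that
\begin{equation}\label{eq:assoc}
\|f\|_{(E_w)'}=\|f/w\|_{E'_w}.
\end{equation}

\begin{fact}[{\cite[Propositions 2.3 and 4.1, Theorem 5.1]{KR}}]\label{fact:KR}
Let $w$ be a positive decreasing weight and $E$ a symmetric Banach space with the Fatou property. Then $\Lambda_{E,w}$ is a Banach function space with the Fatou property, $M_{E',w}$ contains $\chi_{(0,t)}$ for all $t\in I$, and $(M_{E',w})'=\Lambda_{E,w}$ isometrically.
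\end{fact}

\begin{lemma}\label{lem:bidual}
For every weight $w$ and every symmetric Banach space $E$ we have $(\Lambda_{E,w})'=(\Lambda_{E'',w})'$ isometrically.
\end{lemma}

\begin{proof}
Since $\|\cdot\|_{E''}\le\|\cdot\|_E$, we have $\|f\|_{(\Lambda_{E,w})'}\le\|f\|_{(\Lambda_{E'',w})'}$. Conversely, let $g=g^*$ and $x=g^{*,w}$ with $\|x\|_{E''}<1$, and let $\lambda>1$. Choose $0\le x_n\uparrow x$ with $\|x_n\|_E\le1$. Then $x_n^*\uparrow x$ everywhere on $J$. The functions $g_n(t)=x_n^*(W(t)/\lambda)$ are decreasing, $\|g_n\|_{\Lambda_{E,w}}\le\lambda$ by (\ref{eq:push}), and $\lim g_n\ge g$ by (\ref{eq:point}). Monotone convergence gives $\int_If^*g\le\lambda\|f\|_{(\Lambda_{E,w})'}$, and we let $\lambda\to1$.
\end{proof}

\section{K\"othe duality of $\Lambda_{E,w}$ for arbitrary weights}\label{sec:duality}

\subsection{Isometric formulas}
Formula (\ref{eq:KR}) cannot hold verbatim for all weights. Indeed, take $0<w\le1$ with $W(t)\ge t/2$ and with essential infimum $0$ on every interval $(0,t)$. Then $\Lambda_{L_1,w}=L_1$, whereas $M_{L_\infty,w}=\{0\}$. The remedy is to drop the monotonicity of the competitors. In the first infimum below they are the functions $(h^*\circ W)w$, with primitives $H\circ W$.

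\begin{theorem}\label{th:isometric}
Let $w$ be any weight and $E$ any symmetric Banach space. For every $f\in L^0(I)$,
\[
\|f\|_{(\Lambda_{E,w})'}=\inf\{\|h\|_{E'}:F\le H\circ W\}=\inf\{\|f\|_{M_{E',v}}: v\ge0,\ V\le W\},
\]
and both infima are attained when they are finite.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:bidual} we may assume that $E$ has the Fatou property. Call the three quantities $\alpha_1,\alpha_2,\alpha_3$.

a) $\alpha_1\le\alpha_2$. If $g=g^*$, the distribution function of $g^{*,w}$ is $W\circ d_g$. Hence $F\le H\circ W$ implies
\[
\int_If^*g=\int_0^\infty F(d_g(\lambda))\,d\lambda\le\int_0^\infty H(W(d_g(\lambda)))\,d\lambda=\int_Jh^*g^{*,w}\le\|h\|_{E'}\|g\|_{\Lambda_{E,w}}.
\]

b) $\alpha_2\le\alpha_3$. Let $V\le W$ and $v>0$ a.e.\ on $\{f^*>0\}$, and put $h=(f^*/v)^{*,v}$. The Hardy-Littlewood inequality for the measure $v\,dm$ gives
\begin{equation}\label{eq:HL}
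F(t)=\int_0^t\frac{f^*}v\,v\le H(V(t))\le H(W(t)).
\end{equation}

c) If $\alpha_1<\infty$, there is $h=h^*$ with $F\le H\circ W$ and $\|h\|_{E'}\le\alpha_1$. For $r>0$ let $\mathcal G_r$ be the set of decreasing $g$ on $I$ such that $0\le g\le1$ and $\int_Igw\le r$. Each such $g$ satisfies $g^{*,w}\prec\chi_{(0,r\wedge b)}$, so
\[
\kappa(r)=\sup\Big\{\int_If^*g:g\in\mathcal G_r\Big\}
\]
is finite. Clearly $\kappa$ is increasing and concave, and $F\le\kappa\circ W$. Given $t\in I$ and $g\in\mathcal G_r$, put $\eps=r/W(t)$. Then $g(t)\le\eps$, so $g\le\chi_{(0,t)}+g\wedge\eps$, and $(g\wedge\eps)/\eps\in\mathcal G_{W(t)}$. Thus $\kappa(r)\le F(t)+\eps\kappa(W(t))$. Letting $r\to0$ and then $t\to0$ we get $\kappa(0+)=0$. Hence $\kappa=H$ on $(0,b]$, where $h$ is the right derivative of $\kappa$ on $J$.

Let $x=\sum_{i=1}^nc_i\chi_{(0,r_i)}$ with $c_i>0$ and $r_i\in J$. If $g_i\in\mathcal G_{r_i}$, then $(\sum c_ig_i)^{*,w}\prec x$, so $\sum c_i\int_If^*g_i\le\alpha_1\|x\|_E$. Taking suprema over the $g_i$ gives $\int_Jxh=\sum c_i\kappa(r_i)\le\alpha_1\|x\|_E$. By monotone convergence $\|h\|_{E'}\le\alpha_1$.

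d) For this $h$ there is $v\ge0$ with $V\le W$ and $\|f\|_{M_{E',v}}\le\|h\|_{E'}$. On the range of $H$ put $H^{-1}(y)=\min\{s\ge0:H(s)=y\}$. This function is increasing, continuous and convex, hence absolutely continuous on compact intervals. Since $F$ is increasing and locally absolutely continuous, $V=H^{-1}\circ F$ is the primitive of some $v\ge0$, and $V\le W$. From $F=H\circ V$ we get $f^*=(h\circ V)v$ a.e. Thus $v>0$ a.e.\ on $\{f^*>0\}$, and $(f^*/v)^{*,v}\le h$ a.e.\ by (\ref{eq:push}).

Steps c) and d) give $\alpha_3\le\alpha_1$ and provide the minimizers.
\end{proof}

The minimizers do not depend on $E$. For $w>0$ the function $(h\circ W)w$ from step c) is the level function $f^0$, and the first equality is a form of Sinnamon's theorem \cite{Si}.

The equality (i) below is proved in \cite[Corollary 7.7]{KR} under the Fatou property. The equality (ii) is proved in \cite[Theorem 8.9]{KR}, using \cite{KLR}, for $N$-functions and with $W(\infty)=\infty$ if $a=\infty$. Only one inequality was known in general; see \cite[Section 3]{KT}. By an {\it Orlicz function} we mean a convex $\ph:[0,\infty)\to[0,\infty)$ vanishing exactly at $0$.

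\begin{corollary}\label{cor:PQ}
Let $w$ be a positive decreasing weight, and let $v$ range over the positive decreasing weights with $v\prec w$. For every fully symmetric Banach space $E$, every Orlicz function $\ph$ and every $f\in L^0(I)$,
\[
\text{\rm(i)}\ \inf_{f\prec g}\|g\|_{M_{E,w}}=\inf_v\|f\|_{M_{E,v}},\qquad
\text{\rm(ii)}\ \inf_{f\prec g}\int_I\ph\Big(\frac{g^*}w\Big)w=\inf_v\int_I\ph\Big(\frac{f^*}v\Big)v.
\]
\end{corollary}

\begin{proof}
The inequalities $\ge$ are \cite[Proposition 7.5 and Theorem 8.9]{KR}. Conversely, take $v$ for which the term on the right is finite, and put $h=(f^*/v)^{*,v}$ and $g=(h\circ W)w$. Then $g$ is decreasing, $f\prec g$ by (\ref{eq:HL}), and $(g/w)^{*,w}=h$. So $g$ gives on the left the value that $v$ gives on the right.
\end{proof}

\subsection{An explicit formula}
Put $s_k=2^k$, $k\in\mathbb Z$, if $b=\infty$, and $s_k=2^kb$, $k\le0$, if $b<\infty$. Let
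\[
J_k=(s_{k-1},s_k),\qquad I_k=\{t\in I:s_{k-1}<W(t)\le s_k\}.
\]
The intervals $I_k$ form a partition of $I$, and $\omega(I_k)=m(J_k)=s_k/2$. Let $E_d$ be the sequence space with quasi-norm $\|c\|_{E_d}=\|\sum c_k\chi_{J_k}\|_E$, and let $(E_d)'$ be its K\"othe dual for the counting measure. Unlike $E'$, this dual is never trivial.

\begin{theorem}\label{th:block}
Let $w$ be any weight and $E$ any symmetric quasi-normed space. Put $\mu(f)=(\int_{I_k}f^*)_k$. Then
\[
\delta_E^{-1}\|\mu(f)\|_{(E_d)'}\le\|f\|_{(\Lambda_{E,w})'}\le\delta_E\|\mu(f)\|_{(E_d)'}.
\]
If $E$ is a symmetric Banach space, then $\frac12N(f)\le\|f\|_{(\Lambda_{E,w})'}\le2N(f)$, where
\[
N(f)=\bigg\|\sum_k\frac{\int_{I_k}f^*}{\int_{I_k}w}\,\chi_{I_k}\bigg\|_{E'_w}.
\]
\end{theorem}

\begin{proof}
Let $g=g^*\in\Lambda_{E,w}$ and $c_k=g^{*,w}(s_{k-1})$. By (\ref{eq:point}) we have $g\le c_k$ on $I_k$, and $\sum c_k\chi_{J_k}\le D_2g^{*,w}$. Hence
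\[
\int_If^*g\le\sum c_k\mu_k(f)\le\delta_E\|g\|_{\Lambda_{E,w}}\|\mu(f)\|_{(E_d)'}.
\]
Conversely, let $c\ge0$ be finitely supported, $x=\sum c_k\chi_{J_k}$ and $\tilde c_k=\max_{j\ge k}c_j$. If $s\in J_k$ and $j\ge k$, then $s/2<m(J_j)$, so $x^*(s/2)\ge c_j$. Therefore the decreasing function $g=\sum\tilde c_k\chi_{I_k}$ satisfies $g^{*,w}=\sum\tilde c_k\chi_{J_k}\le D_2x^*$ a.e., and
\[
\sum c_k\mu_k(f)\le\int_If^*g\le\delta_E\|c\|_{E_d}\|f\|_{(\Lambda_{E,w})'}.
\]
In the Banach case we may assume by Lemma \ref{lem:bidual} that $E$ is fully symmetric. Then $\delta_E\le2$, and averaging over the intervals $J_k$ is a contraction of $E$. Hence $\|\mu(f)\|_{(E_d)'}=\|\sum\mu_k(f)\chi_{J_k}/m(J_k)\|_{E'}=N(f)$.
\end{proof}

\begin{remark}
This is an instance of the blocking technique \cite{GE}. Formulas of the same kind were obtained by Goldman \cite{Go} for Orlicz spaces, and by Kiwerski and Tomaszewski \cite{KiT} for the down spaces of symmetric Banach spaces. What Theorem \ref{th:block} adds is that no convexity, interpolation property or index of $E$ is involved.
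\end{remark}

\section{An inequality for submajorization and dyadic means}\label{sec:means}

Put $u_k=2^k$, $k\in\mathbb Z$, if $a=\infty$, and $u_k=2^ka$, $k\le0$, if $a<\infty$. Let $\Delta_k=[u_{k-1},u_k)$. For $z\in L^0(I)$ define
\[
A_kz=\frac1{m(\Delta_k)}\int_{\Delta_k}|z|,\qquad Tz=\sup_k\,(A_kz)\chi_{(0,u_k)}.
\]
The function $Tz$ is decreasing, with values in $[0,\infty]$. The next lemma is a dyadic form of the extremal property of the level function \cite{Ha,Si}.

\begin{lemma}\label{lem:T}
For all $f,z\in L^0(I)$,
\[
\frac14\int_If^*\,Tz\le\sup_{g\prec f}\int_Ig^*|z|\le2\int_If^*\,Tz.
\]
\end{lemma}

\begin{proof}
Let $Z(t)=\int_0^t|z|$. For $t\in\Delta_k$ we have
\[
Z(t)\le Z(u_k)\le\int_0^{u_k}Tz\le2\int_0^{u_{k-1}}Tz\le2\int_0^tTz.
\]
Two applications of Hardy's lemma give $\int g^*|z|\le2\int g^*Tz\le2\int f^*Tz$ whenever $g\prec f$.

For the other inequality put $\tilde Z(r)=\sup_{\xi\in I}Z(\xi)\min\{1,r/\xi\}$. Since $u_kA_kz=2\int_{\Delta_k}|z|$, for $r\in I$ we have
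\[
\int_0^rTz\le\sum_{u_k\le r}u_kA_kz+r\sup_{u_k>r}A_kz\le2Z(r)+2r\sup_{u_k>r}\frac{Z(u_k)}{u_k}\le4\tilde Z(r).
\]
Let $f_1=\sum_{i=1}^nc_i\chi_{(0,r_i)}\le f^*$ with $c_i>0$ and $r_i\in I$. For any $\xi_i\in I$, the function $g=\sum c_i\min\{1,r_i/\xi_i\}\chi_{(0,\xi_i)}$ is decreasing and $g\prec f_1$. Taking suprema over the $\xi_i$ we obtain
\[
\sup_{g\prec f}\int_Ig^*|z|\ge\sum c_i\tilde Z(r_i)\ge\frac14\int_If_1\,Tz.
\]
It remains to let $f_1\uparrow f^*$.
\end{proof}

Let $X$ be a Banach function space on $I$, and let $X^{(*)}$ be its symmetrization, with gauge $\|f^*\|_X$. We always have $\|f\|_{(X^{(*)})'}\le\|f^*\|_{X'}$. The best constant in the reverse inequality is
\[
C(X)=\sup\{\|f^*\|_{X'}:\|f\|_{(X^{(*)})'}\le1\}.
\]
We compare it with the norm of $T:X\to(X^{(*)})''$, that is with
\[
\tau(X)=\sup\Big\{\int_If^*\,Tz:\|z\|_X\le1,\ \|f\|_{(X^{(*)})'}\le1\Big\}.
\]

\begin{theorem}\label{th:T}
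For every Banach function space $X$ we have $\frac14\tau(X)\le C(X)\le2\tau(X)$. If $X$ has the Fatou property, then $C(X)$ and $C(X')$ are both finite if and only if $T$ is bounded on $X$ and on $X'$.
\end{theorem}

\begin{proof}
The unit ball $B$ of $(X^{(*)})'$ is hereditary for $\prec$ by Fact \ref{fact:classical}(i). Thus
\[
C(X)=\sup_{\|z\|_X\le1}\ \sup_{f\in B}\ \sup_{g\prec f}\int_Ig^*|z|,
\]
and Lemma \ref{lem:T} gives the first assertion. As $Tz$ is decreasing, $\tau(X)\le\|T\|_{X\to X}$. Conversely, let $X=X''$ and $C(X')<\infty$. For decreasing $y\ge0$,
\[
\|y\|_X\le C(X')\sup\Big\{\int_If^*y:\|f^*\|_{X'}\le1\Big\}\le C(X')\sup_{f\in B}\int_If^*y.
\]
Taking $y=Tz\wedge n$ and letting $n\to\infty$ we get $\|T\|_{X\to X}\le C(X')\tau(X)\le4C(X)C(X')$. The same estimates hold with $X$ and $X'$ exchanged.
\end{proof}

\begin{corollary}\label{cor:T}
Let $w$ be any positive weight and $E$ a symmetric Banach space. The following are equivalent.
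\begin{itemize}
\item[(i)] $(\Lambda_{E,w})'=M_{E',w}$ as sets.
\item[(ii)] $(\Lambda_{E,w})'=M_{E',w}$ with equivalent gauges, that is $C(E_w)<\infty$.
\item[(iii)] $T$ is bounded from $E_w$ into $(\Lambda_{E,w})''$.
\end{itemize}
If $E$ has the Fatou property, then $\Lambda_{E,w}$ and $M_{E',w}$ are K\"othe duals of each other, with equivalent gauges, if and only if $T$ is bounded on $E_w$ and on $(E_w)'$.
\end{corollary}

\begin{proof}
By Theorem \ref{th:T} and (\ref{eq:assoc}), only (i)$\Rightarrow$(ii) needs a proof. If $C(E_w)=\infty$, choose $f_n$ with $\|f_n\|_{(\Lambda_{E,w})'}\le2^{-n}$ and $\|f_n\|_{M_{E',w}}\ge n$. Since $\chi_{(0,t)}\in\Lambda_{E,w}$ for $t\in I$, the sum $f=\sum f_n^*$ is finite. It belongs to $(\Lambda_{E,w})'$ by monotone convergence, and $\|f\|_{M_{E',w}}\ge n$ for all $n$. So (i) fails.
\end{proof}

\section{Decreasing weights and normability of $M_{E',w}$}\label{sec:decreasing}

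From now on $w$ is a positive decreasing weight and $E$ is a symmetric Banach space with the Fatou property. By Lemma \ref{lem:bidual}, a general symmetric Banach space is covered by passing to $E''$. We call $M_{E',w}$ {\it normable} if it is a linear space and its gauge is equivalent to a norm.

For $t\in I$ with $t\le a/2$ and for $x\in E$ put
\[
L(t)=\inf_{t\le u\le a/2}uw(u),\qquad Sx(t)=x^*(L(t))=\sup_{t\le u\le a/2}x^*(uw(u)),
\]
where $u$ runs in $I$ and $x^*(0)=\|x\|_\infty$. The two expressions for $Sx$ agree by the right continuity of $x^*$. Set $Sx(t)=0$ for $t>a/2$, and let
\[
\|S\|=\sup_{\|x\|_E\le1}\|Sx\|_{E_w},\qquad
\beta=\begin{cases}\frac2a\,\|\chi_J\|_E\,\|\chi_{(a/2,a)}/w\|_{E'_w}&\text{if }a<\infty,\\ 0&\text{if }a=\infty.\end{cases}
\]

\begin{theorem}\label{th:main}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] $(\Lambda_{E,w})'=M_{E',w}$.
\item[(ii)] $M_{E',w}$ is normable.
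\item[(iii)] $Sx\in E_w$ for every $x\in E$ and, in the case $a<\infty$, also $1/w\in E'_w$.
\end{itemize}
Moreover, the best constant $C=C(E_w)$ in $\|f\|_{M_{E',w}}\le C\|f\|_{(\Lambda_{E,w})'}$ satisfies
\begin{equation}\label{eq:const}
\tfrac1{36}(\|S\|+\beta)\le C\le6(\|S\|+\beta).
\end{equation}
\end{theorem}

The proof rests on a pointwise comparison of the ranges of $T$ and $S$.

\begin{lemma}\label{lem:TS}\hfill
\begin{itemize}
\item[(a)] For every $z\in E_w$ there is $x\in E$ with $\|x\|_E\le3\|z\|_{E_w}$ such that $Tz\le Sx$ if $a=\infty$, and $Tz\le Sx+A_0z$ if $a<\infty$.
\item[(b)] For every $x\in E$ there are $z_n\in E_w$ with $\|z_n\|_{E_w}\le4\|x\|_E$ such that $Sx\le2\liminf_nTz_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $k$ run over the indices with $u_k\le a/2$, and put
\[
v=\sum_kw(u_k)\chi_{\Delta_k},\qquad y=\sum_k(A_kz)\chi_{\Delta_k}.
\]
Then $v\le w$. Since $v$ is constant on each $\Delta_k$, the function $y$ is a conditional expectation of $|z|$ for the measure $v\,dm$. Hence $y^{*,v}\prec z^{*,v}\le z^{*,w}$, and $x=D_3y^{*,v}$ satisfies $\|x\|_E\le3\|z\|_{E_w}$. As $\int_{\Delta_k}v=u_kw(u_k)/2$, we have
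\[
x^*(u_kw(u_k))=y^{*,v}(u_kw(u_k)/3)\ge A_kz.
\]
Thus $Sx\ge A_kz$ on $(0,u_k)$. The only index left out is $k=0$ when $a<\infty$.

(b) For $j\in\mathbb Z$ let $r_j=d_x(2^j)$ and $U_j=\{u\in I:u\le a/2,\ uw(u)<r_j\}$. If $Sx(t)>2^j$, then $U_j$ contains a point $u\ge t$. We consider only those $j$ for which $U_j\ne\emptyset$, and choose $\xi_{j,n}\in U_j$ with $\xi_{j,n}\to\sup U_j$ as $n\to\infty$. Since $\xi_{j,n}\le a/2$, there is an index $k=k(j,n)$ with $\xi_{j,n}\le u_{k-1}<2\xi_{j,n}$. Then
\[
\omega(\Delta_k)\le u_{k-1}w(u_{k-1})\le2\xi_{j,n}w(\xi_{j,n})<2r_j.
\]
Put $z_n=\sum_{|j|\le n}2^j\chi_{\Delta_{k(j,n)}}$. On $J$ we have
\[
z_n^{*,w}\prec\sum_j2^j\chi_{(0,2r_j)}\le2D_2x^*,
\]
so $\|z_n\|_{E_w}\le4\|x\|_E$. For $|j|\le n$ we have $Tz_n\ge2^j$ on $(0,2\xi_{j,n})$. Therefore $Sx(t)>2^j$ implies $\liminf_nTz_n(t)\ge2^j$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
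By Facts \ref{fact:classical}(ii) and \ref{fact:KR}, $(\Lambda_{E,w})''=\Lambda_{E,w}$ isometrically. Thus $\tau=\tau(E_w)$ is the norm of $T$ on $E_w$. If $a<\infty$, then $Tz\ge(A_0z)\chi_I$, and by (\ref{eq:assoc}) the number $\beta$ is the norm of $z\mapsto(A_0z)\chi_I$ on $E_w$. Together with Lemma \ref{lem:TS} and the Fatou property of $E_w$, this gives
\[
\beta\le\tau,\qquad\|S\|\le8\tau,\qquad\tau\le3\|S\|+\beta.
\]
Now (\ref{eq:const}) follows from Theorem \ref{th:T}.

(i)$\Leftrightarrow$(iii). By Corollary \ref{cor:T} and (\ref{eq:const}), condition (i) means $\|S\|+\beta<\infty$. If $a<\infty$, then $1/w$ is bounded on $(0,a/2]$, so $\beta<\infty$ if and only if $1/w\in E'_w$. If $\|S\|<\infty$, then $S$ maps $E$ into $E_w$. If $\|S\|=\infty$, choose $x_n$ with $\|x_n\|_E\le2^{-n}$ and $\|Sx_n\|_{E_w}\ge n$. Then $x=\sum x_n^*\in E$ and $Sx\ge Sx_n$ for all $n$, so $Sx\notin E_w$.

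(i)$\Rightarrow$(ii) is contained in Corollary \ref{cor:T}.

(ii)$\Rightarrow$(i). We argue as in \cite[Corollary 5.2]{KR}. By (ii) there is $K$ such that $\|\sum|f_i|\|_{M_{E',w}}\le K\sum\|f_i\|_{M_{E',w}}$ for all finite families. Let $Y$ be $M_{E',w}$ equipped with the monotone norm
\[
\|f\|_Y=\inf\Big\{\sum_{i=1}^n\|f_i\|_{M_{E',w}}:|f|\le\sum_{i=1}^n|f_i|\Big\}.
\]
Then $\|\cdot\|_Y\le\|\cdot\|_{M_{E',w}}\le K\|\cdot\|_Y$, and $Y'=(M_{E',w})'=\Lambda_{E,w}$ isometrically by Fact \ref{fact:KR}. Let $\|f\|_{(\Lambda_{E,w})'}<1$. By Fact \ref{fact:classical}(ii) there are $0\le f_n\uparrow|f|$ with $\|f_n\|_{M_{E',w}}\le K$. Since $f_n^*/w\uparrow f^*/w$ and $E'_w$ has the Fatou property, $\|f\|_{M_{E',w}}\le K$.
\end{proof}

By \cite[Theorem 6.2 and Corollary 6.16]{KR}, $(\Lambda_{E,w})'$ is the smallest fully symmetric Banach space containing $M_{E',w}$. The largest one inside $M_{E',w}$ is again the dual of a Lorentz space, but its weight need not be monotone or positive.

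\begin{corollary}\label{cor:core}
Let $a=\infty$ and $L>0$. Then $L$ is the primitive of a weight $\underline w$, and
\begin{equation}\label{eq:core}
\sup_{g\prec f}\|g\|_{M_{E',w}}\approx\|f\|_{(\Lambda_{E,\underline w})'}
\end{equation}
with absolute constants. The space $(\Lambda_{E,\underline w})'$ is the largest fully symmetric Banach space contained in $M_{E',w}$. The identity {\rm(\ref{eq:dual})} holds if and only if $\Lambda_{E,\underline w}=\Lambda_{E,w}$.
\end{corollary}

\begin{proof}
The function $L$ increases and $L(t)/t=\inf_{\lambda\ge1}\lambda w(\lambda t)$ decreases, so $L$ is locally Lipschitz on $I$. As $L\le W$, it is the primitive of a weight $\underline w$, and $\Lambda_{E,w}\subset\Lambda_{E,\underline w}$. By (\ref{eq:push}) and (\ref{eq:point}),
\[
\|Sx\|_{\Lambda_{E,\underline w}}\le\|x\|_E\quad\text{and}\quad g\le S(D_2g^{*,\underline w})\ \text{ for decreasing }g\ge0.
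\]
With Theorem \ref{th:main} this proves the last assertion. It also shows that the right side of (\ref{eq:core}) is equivalent to $\sup\{\int f^*Sx:\|x\|_E\le1\}$. By Lemma \ref{lem:TS} and Fatou's lemma this is equivalent to $\sup\{\int f^*Tz:\|z\|_{E_w}\le1\}$, and by Lemma \ref{lem:T} to the left side of (\ref{eq:core}).

Thus the fully symmetric space $(\Lambda_{E,\underline w})'$ lies in $M_{E',w}$. It contains $\chi_{(0,1)}$ by Theorem \ref{th:isometric}, since $L(t)\ge L(1)\min\{t,1\}$. If $Y\subset M_{E',w}$ is any fully symmetric Banach space, the inclusion is bounded by the series argument of Corollary \ref{cor:T}. So the left side of (\ref{eq:core}) is finite for every $f\in Y$.
\end{proof}

\section{Regular weights and fundamental functions}\label{sec:fundamental}

If $W(t)\le Ctw(t)$ on $I$, then $Sx\le(D_Cx^*)\circ W$, and $1/w$ is bounded when $a<\infty$. So Theorem \ref{th:main} contains \cite[Corollary 5.2]{KR}. In the other direction it gives a scalar test.

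\begin{proposition}\label{prop:test}
If {\rm(\ref{eq:dual})} holds, then for some $K$
\begin{equation}\label{eq:test}
\phi_E(W(t))\le K\phi_E(tw(t)),\qquad t\in I,\ t\le a/2.
\end{equation}
Consequently, if $a=\infty$ and $\sup_{s\in J}\phi_E(\eps s)/\phi_E(s)\to0$ as $\eps\to0$, then {\rm(\ref{eq:dual})} holds if and only if $w$ is regular.
\end{proposition}

\begin{proof}
If $tw(t)<r<b$, then $S\chi_{(0,r)}\ge\chi_{(0,t)}$, so $\phi_E(W(t))\le\|S\|\phi_E(r)$. Let $r\downarrow tw(t)$. Under the additional assumption, (\ref{eq:test}) keeps $tw(t)/W(t)$ away from $0$.
\end{proof}

Thus regularity implies (\ref{eq:dual}), which implies (\ref{eq:test}). Knowledge of the fundamental function does not improve either implication.

\begin{theorem}\label{th:extremes}
Let $\phi$ be an increasing concave function on $(0,\infty)$ with $\phi(0+)=0$ and $\phi(\infty)=\infty$. There are symmetric Banach spaces $E_1,E_2$ on $(0,\infty)$ with the Fatou property, $\phi_{E_1}=\phi$ and $\phi\le\phi_{E_2}\le4\phi$, such that for every positive decreasing weight on $(0,\infty)$ with $W(\infty)=\infty$:
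\begin{itemize}
\item[(i)] $(\Lambda_{E_1,w})'=M_{E_1',w}$ if and only if $\sup_t\phi(W(t))/\phi(tw(t))<\infty$;
\item[(ii)] $(\Lambda_{E_2,w})'=M_{E_2',w}$ if and only if $w$ is regular.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $E_1$ be the Lorentz space with norm $\int_0^\infty\phi(d_x(\lambda))\,d\lambda$. The condition is necessary by Proposition \ref{prop:test}. Suppose that the supremum equals $K<\infty$. If $Sx(t)>\lambda$, there is $u\ge t$ with $uw(u)<d_x(\lambda)$, and then $\phi(W(t))\le\phi(W(u))\le K\phi(d_x(\lambda))$. Hence $\phi(\omega\{Sx>\lambda\})\le K\phi(d_x(\lambda))$, and integration gives $\|S\|\le K$.

(ii) We proceed in three steps.

a) {\it The space.} Put $\psi(r)=r/\phi(r)$, $e_r=\chi_{(0,r)}/\phi(r)$ and $e'_r=\chi_{(0,r)}/\psi(r)$. The function $\psi$ is increasing, and
\[
\langle e_p,e'_r\rangle:=\int_0^\infty e_pe'_r=\min\Big\{\frac{\phi(r)}{\phi(p)},\frac{\psi(p)}{\psi(r)}\Big\}.
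\]
Call $R\subset(0,\infty)$ {\it sparse} if $\phi(r')\ge2\phi(r)$ and $\psi(r')\ge2\psi(r)$ for all $r<r'$ in $R$. For such a set, summing two geometric series gives
\begin{equation}\label{eq:schur}
\sup_{p>0}\sum_{r\in R}\langle e_p,e'_r\rangle\le4,\qquad\sup_{r>0}\sum_{p\in R}\langle e_p,e'_r\rangle\le4.
\end{equation}
Following \cite{MR}, fix an injection $\sigma$ from the countable set of finite sequences of finite sets of positive rationals, the empty sequence included, into $\{4^{k^2}:k\ge1\}$. Call such a sequence $(R_1,\dots,R_N)$ {\it special} if the $R_i$ are disjoint, their union is sparse, and $|R_i|=\sigma(R_1,\dots,R_{i-1})$ for all $i$. Associate with it the decreasing function
\[
y=\sum_{i=1}^Ny_i,\qquad y_i=|R_i|^{-1/2}\sum_{r\in R_i}e'_r.
\]
Define $\|x\|_{E_2}=\sup\langle x^*,y\rangle$, where $y$ runs over these functions and over all $e'_r$. This is a symmetric norm with the Fatou property, hence complete. By (\ref{eq:schur}) we have $1\le\|e_p\|_{E_2}\le4$, that is $\phi\le\phi_{E_2}\le4\phi$.

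b) {\it Choice of scales.} Regularity is always sufficient. Suppose that $w$ is not regular and yet $\|S\|<\infty$ for $E=E_2$. Choose $t_n$ with $W(t_n)/(t_nw(t_n))\to\infty$. This ratio is bounded on compact subsets of $(0,\infty)$, so we may assume that $t_n\to0$ or $t_n\to\infty$. Put $p_n=2t_nw(t_n)$ and take rationals $q_n\in(W(t_n)/2,W(t_n))$. Then $p_n/q_n\to0$, and we may assume $p_n<q_n$. By Proposition \ref{prop:test}, $\phi(q_n)\le K\phi(p_n)$ for some $K$. Therefore
\[
\langle e_{p_n},e'_{q_n}\rangle=\psi(p_n)/\psi(q_n)\le Kp_n/q_n\to0.
\]
If $t_n\to0$, then $p_n,q_n\to0$, and the last relation forces $\psi(0+)=0$. If $t_n\to\infty$, then $q_n\to\infty$, hence $\phi(p_n)\to\infty$ and $p_n\to\infty$, and the same relation forces $\psi(\infty)=\infty$. So the four sequences $\phi(p_n)$, $\phi(q_n)$, $\psi(p_n)$, $\psi(q_n)$ all tend to $0$ or all tend to $\infty$. In both cases $\langle e_r,e'_{q_n}\rangle\to0$ and $\langle e_{p_n},e'_r\rangle\to0$ for each fixed $r$. After passing to a subsequence, $(p_n)$ and $(q_n)$ are one-to-one with sparse ranges, and
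\begin{equation}\label{eq:small}
\sum_{n,l}\langle e_{p_n},e'_{q_l}\rangle\le1.
\end{equation}

c) {\it The test functions.} Given $N$, choose successively disjoint sets of indices $B_1,\dots,B_N$ such that the sets $R_i=\{q_n:n\in B_i\}$ form a special sequence. Put
\[
x=\sum_{i=1}^Nx_i,\qquad x_i=|B_i|^{-1/2}\sum_{n\in B_i}e_{p_n}.
\]
We have $L<p_n$ on $(0,t_n)$, $W(t_n)>q_n$ and $\phi(p_n)\le\phi(q_n)$. Since $Sx=x^*\circ L$, it follows that
\[
(Sx)^{*,w}\ge\sum_{i=1}^N|B_i|^{-1/2}\sum_{n\in B_i}e_{q_n}.
\]
Pairing with the function associated with $(R_1,\dots,R_N)$ gives $\|Sx\|_{(E_2)_w}\ge N$.

We claim that $\|x\|_{E_2}\le9$, which is a contradiction for large $N$. By (\ref{eq:schur}), $\langle x,e'_r\rangle\le4$ for all $r$. Let $y=\sum y_j$ be associated with any special sequence $(R'_j)$. Again by (\ref{eq:schur}),
\[
\langle x_i,y_j\rangle\le4\,\frac{\min\{|R_i|,|R'_j|\}}{(|R_i||R'_j|)^{1/2}}.
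\]
As $\sigma$ is injective, the numbers $|R_i|$ are distinct, and so are the $|R'_j|$. Thus the pairs with $|R_i|\ne|R'_j|$ contribute at most
\[
4\sum_{k\ne l}2^{-|k^2-l^2|}\le4\sum_{k,l\ge1}2^{-k-l}=4.
\]
If $|R_i|=|R'_j|$, then $i=j$ and $R_k=R'_k$ for all $k<i$. The pair of this kind with the largest index contributes at most $4$. The remaining ones have $R_i=R'_i$, and together contribute at most $1$ by (\ref{eq:small}). This proves the claim.
\end{proof}

\section{Applications to Orlicz-Lorentz spaces}\label{sec:Orlicz}

For $E=L_\ph$ we write $\Lambda_{\ph,w}=\Lambda_{E,w}$ and $M_{\ph_*,w}=M_{E',w}$, where $\ph_*$ is the complementary function. The condition $\Delta_2$ means that $\ph(2u)\le K\ph(u)$ for some $K$ and all $u>0$. The implication (i)$\Rightarrow$(ii) below goes back to \cite{HKM}; see also \cite{KR14}. The converse shows that its hypothesis cannot be weakened.

\begin{theorem}\label{th:Orlicz}
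For an Orlicz function $\ph$ the following are equivalent.
\begin{itemize}
\item[(i)] $\ph$ satisfies $\Delta_2$.
\item[(ii)] Every positive decreasing weight on $(0,\infty)$ such that $W(\infty)=\infty$ and $(\Lambda_{\ph,w})'=M_{\ph_*,w}$ is regular.
\end{itemize}
\end{theorem}

\begin{proof}
For the Luxemburg norm $\phi_E(s)=1/\ph^{-1}(1/s)$. So (i) gives $\phi_E(s/K)\le\phi_E(s)/2$, and Proposition \ref{prop:test} yields (ii).

If (i) fails, there are $y_n$, $n\ge1$, tending to $0$ or to $\infty$, with $\ph(2y_n)\ge4^n\ph(y_n)$. Put
\[
p_n=1/\ph(2y_n),\qquad q_n=2^{-n}/\ph(y_n),
\]
so that $q_n\ge2^np_n$. Choosing the $y_n$ inductively, we may arrange that $q_{n+1}\ge2q_n$ for all $n$, or that $q_{n+1}\le q_n/2$ for all $n$. The numbers $q_n-p_n\in[q_n/2,q_n)$ are then ordered in the same way as the $q_n$. With $\sup\emptyset=0$, define
\[
\ell(s)=s-\sup\{q_n-p_n:q_n\le s\},\qquad U(s)=\exp\int_1^s\frac{dr}{\ell(r)},\qquad s>0.
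\]
We have $0<\ell(s)\le s$ and $\ell(q_n)=p_n$. For each $s$, either $\ell(s)\ge s/2$, or there is $n$ with $q_n\le s<2q_n$ and $\ell(s)\ge p_n$. It follows that $U$ is an increasing homeomorphism of $(0,\infty)$. Its right derivative $U/\ell$ is locally constant off the points $q_n$ and jumps upwards at each of them, so $U$ is convex. Hence $W=U^{-1}$ is the primitive of a positive decreasing weight $w$, with $tw(t)=\ell(W(t))$. This weight is not regular, since $\ell(q_n)/q_n\le2^{-n}$.

Let $\int\ph(|x|)\le1$. Then $p_n\ph(x^*(p_n))\le1$, that is $x^*(p_n)\le2y_n$. By the alternative for $\ell$ stated above,
\[
Sx\le(D_2x^*\vee\zeta)\circ W,\qquad\text{where }\zeta=\sup_n2y_n\chi_{(0,2q_n)}.
\]
Now $\int\ph(\zeta/2)\le\sum2q_n\ph(y_n)=2$, so $\zeta\in L_\ph$ and $Sx\in E_w$. By Theorem \ref{th:main}, $(\Lambda_{\ph,w})'=M_{\ph_*,w}$, and (ii) fails.
\end{proof}

\begin{example}
{\it Let $a<\infty$ and $\ph(u)=e^u-1$. Then $(\Lambda_{\ph,w})'=M_{\ph_*,w}$ if and only if $\int_I\log^+(1/w)<\infty$ and there are $c,p>0$ such that $tw(t)\ge cW(t)^p$ on $(0,a/2]$.}
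\end{example}

\begin{proof}
Here $E'=L\log L$, so the first condition says that $1/w\in E'_w$. The space $E$ consists of the functions with $x^*\le Cx_0$ for some $C$, where $x_0(s)=\log(eb/s)$ \cite[Ch.~4, \S6]{BS}. So $S$ maps $E$ into $E_w$ if and only if $Sx_0\le Cx_0\circ W$ for some $C$. As $x_0\circ W$ is decreasing, this means $x_0(tw(t))\le Cx_0(W(t))$ on $(0,a/2]$, which is the second condition.
\end{proof}

For small $a$, the weight with $W(t)=1/\log(1/t)$ has $tw(t)=W(t)^2$. It is not regular, yet the identity holds. The weight with $W(t)=1/\log\log(1/t)$ has $tw(t)=W(t)^2e^{-1/W(t)}$, and the identity fails.

\end{document}
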